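\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[$\Z$-compactifications without pseudo-collars]
{A short construction of $\Z$-compactifiable open manifolds
that are not pseudo-collarable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2003, Guilbault and Tinsley asked whether an open manifold with a
$\Z$-compactification can fail to be pseudo-collarable. Gu recently
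obtained examples in each dimension $n\ge6$, using handle theory and a
controlled inverse limit. We give a short proof of Gu's theorem with
different examples. They are open subsets of $\R^n$ built from the
Case--Chamberlin continuum, and their compactifications are explicit.
The construction works for every $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a theorem of Gu \cite{Gu26} which
separates two ways for the end of a manifold to be well behaved. Both
go back to Siebenmann's thesis \cite{Si65}, which determines when a
high-dimensional open manifold is the interior of a compact one.
Guilbault \cite{Gui00} weakened the collar that such a manifold has at
infinity.

\begin{definition}
A clean neighborhood of infinity $N$ in an open manifold $M$ is a
\emph{homotopy collar} if $\partial N\hookrightarrow N$ is a homotopy
equivalence. We call $M$ \emph{pseudo-collarable} if every neighborhood
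of infinity contains a homotopy collar.
\end{definition}

Chapman and Siebenmann \cite{CS76}, working with Hilbert cube
manifolds, weakened the notion of boundary instead.

\begin{definition}
Let $Y$ be a compact metric ANR. A closed set $Z\subseteq Y$ is a
\emph{$\Z$-set} if $O-Z\hookrightarrow O$ is a homotopy equivalence for
each open $O\subseteq Y$. We then call $Y$ a
\emph{$\Z$-compactification} of $Y-Z$, with \emph{$\Z$-boundary} $Z$.
\end{definition}

Guilbault and Tinsley found the first inward tame open manifolds that
are not pseudo-collarable, and they raised the following question
\cite[Section~5]{GT03}.

\begin{question}\label{q:GT}
Can an open manifold have a $\Z$-compactification without being
pseudo-collarable?
\end{question}

Gu first gave examples with noncompact boundary \cite{Gu22}, and then
answered Question~\ref{q:GT} in \cite[Theorem~1.3]{Gu26}. That theorem
provides, for each $n\ge6$, a connected one-ended open PL $n$-manifold
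that has a finite-dimensional $\Z$-compactification, is not
pseudo-collarable, and has no ANR $\Z$-boundary. Open subsets of
$\R^n$ are PL manifolds, so it is contained in the next statement.

\begin{theorem}\label{thm:main}
For every $n\ge4$ there is a connected one-ended open subset $M$ of
$\R^n$ such that
\begin{enumerate}[(i)]
\item $M$ has a $\Z$-compactification $\overline M=M\sqcup Z$, where
$\overline M$ is a compact ANR of dimension $n$;
\item $M$ is not pseudo-collarable; and
\item no $\Z$-compactification of $M$ has an ANR as its $\Z$-boundary.
\end{enumerate}
\end{theorem}

The proof in \cite{Gu26}, which is the only earlier one we know,
starts from the manifolds of \cite{GT03}. It rearranges the handles of
each of their blocks with the non-simply-connected Whitney lemma,
builds collapses that match on adjacent blocks, obtains controlled
retractions by cell-like lifting, and passes to an inverse limit. We
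need none of these steps, and we do not use the construction or the
group theory of \cite{GT03}. Our example is
\begin{equation}\label{eq:M}
 M=\R^n-\bigl(T_0\cup\{sx: x\in X,\ s\ge1\}\bigr),
\end{equation}
where $T_0$ is a thickened figure eight in the unit sphere and
$X\subset T_0$ is a version of the continuum of Case and Chamberlin
\cite{CC60}. The complement of $X$ in the sphere is contractible, and
one contraction of it gives (i). Parts (ii) and (iii) follow together
from the residual solvability of the free group $\pi_1(T_0)$.

Several ingredients come from earlier work. Gu
\cite[Section~4.1]{Gu22} showed that one point suffices to
$\Z$-compactify $W\times[0,\infty)$ when $W$ is a contractible open
manifold; we reprove this by a formula. Compactifying the interior of
a noncompact manifold $Q$ by $\partial Q\cup\{\infty\}$ is familiar from
the Davis manifolds \cite{AS85,Gui16}. Obtaining a contractible
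manifold as the complement of an acyclic set is Newman's idea
\cite{New48}. Quotients of a free group by iterated commutators were
used as groups at infinity by Guilbault and Tinsley \cite{GT17}. Our
contribution is to combine these in the example \eqref{eq:M}.

Gu's argument also shows that suitable versions of the particular
manifolds of \cite{GT03} are $\Z$-compactifiable, and ours says nothing
about those. Nor do we treat the conditional results of \cite{Gu26} on
removing an interval factor, which are independent of
Question~\ref{q:GT}. In dimension four, \cite[Section~3.3]{Gu26}
announces $\Z$-compactifications of the Kwasik--Schultz topological
manifolds, which are not pseudo-collarable either.

Section~\ref{sec:prelim} collects standard facts and derives one
condition that obstructs both pseudo-collars and ANR $\Z$-boundaries.
Section~\ref{sec:examples} proves Theorem~\ref{thm:main} for $n\ge5$,
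and with it all of Gu's theorem. Section~\ref{sec:four} adds the case
$n=4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ends and derived series}

A manifold is \emph{open} if it is noncompact and has empty boundary.
A \emph{neighborhood of infinity} in an open manifold $M$ is a set
whose complement has compact closure. It is \emph{clean} if it is a
closed subset and a codimension-zero submanifold with bicollared
boundary. The manifold is \emph{one-ended} if it has arbitrarily small
connected neighborhoods of infinity. If $M\sqcup Z$ is a
$\Z$-compactification, then the sets $O-Z$, with $O$ an open
neighborhood of $Z$, are exactly the open neighborhoods of infinity.

The derived series of a group $G$ is given by $G^{(0)}=G$ and
$G^{(m+1)}=[G^{(m)},G^{(m)}]$. We use two classical facts about a free
group $F$ \cite{MKS66}: the intersection $\bigcap_m F^{(m)}$ is trivial,
and two noncommuting elements of $F$ form a free basis of the subgroup
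they generate.

\subsection{ANRs and \texorpdfstring{$\Z$}{Z}-sets}

Manifolds, finite CW complexes, and open subsets of ANRs are ANRs.
ANRs are locally contractible and have the homotopy types of CW
complexes. A map from a closed subset of a metric space to an ANR
extends over a neighborhood. Two maps from a metric space to an ANR
that agree on a closed set are homotopic on a neighborhood of that set.
See \cite{Hu65} for these facts. The next criterion is also standard;
compare \cite{He75}.

\begin{lemma}\label{lem:Zset}
Let $A$ be a closed subset of a compact metric space $Y$, with $Y-A$ an
ANR. Suppose a homotopy $Y\times[0,1]\to Y$ starts at the identity and
has image in $Y-A$ at all positive times. Then $Y$ is an ANR and $A$
is a $\Z$-set in $Y$.
\end{lemma}

\begin{proof}
By Hanner's theorem \cite{Han51}, a compact metric space is an ANR if
its identity map is homotopic, with arbitrarily small tracks, to maps
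that factor through ANRs. Short initial segments of the given homotopy
verify this for $Y$. They also move any given compact subset of an
open set $O$ off $A$ without leaving $O$. So $O-A\hookrightarrow O$ is
a weak equivalence of ANRs, hence a homotopy equivalence.
\end{proof}

\subsection{A common obstruction}

Call a loop in a space $V$ \emph{solvably trivial in $V$} if its class
lies in $\pi_1(V)^{(m)}$ for every $m$, the base point being that of the
loop.

\begin{proposition}\label{prop:obstruction}
Let $M^n$ be a connected one-ended open manifold which is
pseudo-collarable or has an ANR $\Z$-boundary. Then some neighborhood
of infinity $U$ has the following property.
\begin{itemize}
\item[$(*)$] For every neighborhood of infinity $V$ there is a
neighborhood of infinity $V'\subseteq U\cap V$ such that each loop in
$V'$ that contracts in $U$ is solvably trivial in $V$.
\end{itemize}
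\end{proposition}

The first case rests on the well-known perfect kernel argument
\cite{DT86,Gui00}. The second is a weak form of
\cite[Proposition~3.7(i)]{Gu26}. We prove both directly.

\begin{proof}
Suppose $M$ is pseudo-collarable. A homotopy collar $N$ has no compact
component, since $H_n(N,\partial N;\mathbb Z/2)=0$. As $M$ is
one-ended, $N$ is connected. Let $U$ be a homotopy collar, and given
$V$, choose a homotopy collar $V'\subseteq V\cap\Int U$. It suffices to
show that the kernel $K$ of $\pi_1(V')\to\pi_1(U)$ is perfect, because
its image in $\pi_1(V)$ then lies in every term of the derived series.

The compact manifold $A=U-\Int V'$ has boundary
$\partial U\sqcup\partial V'$. Since $V'$ strongly deformation retracts
to $\partial V'$, the inclusion $A\hookrightarrow U$ is a homotopy
equivalence. Hence $A$ strongly deformation retracts to $\partial U$,
and $K$ is the kernel of $\pi_1(\partial V')\to\pi_1(A)$. Let
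$\partial_0$ and $\partial_1$ be the preimages of $\partial U$ and
$\partial V'$ in the universal cover $\widetilde A$. The deformation
lifts to a proper deformation retraction of $\widetilde A$ to
$\partial_0$, so Poincar\'e--Lefschetz duality gives
\[
 H_k(\widetilde A,\partial_1)\cong
 H_c^{n-k}(\widetilde A,\partial_0)=0\qquad\text{for all }k.
\]
Thus $\partial_1$ is connected and $H_1(\partial_1)=0$. Its fundamental
group is $K$, so $K$ is perfect.

Now suppose $M\sqcup Z$ is a $\Z$-compactification with $Z$ an ANR.
Choose a retraction $r:O_0\to Z$ of an open neighborhood of $Z$, and put
$U=O_0-Z$. We may assume that $V=O-Z$ with $O$ an open neighborhood of
$Z$. On a smaller open neighborhood $O'\subseteq O_0\cap O$ of $Z$, the
inclusion and $r$ are homotopic as maps into the ANR $O$. Put
$V'=O'-Z$. If a loop $\gamma$ in $V'$ contracts in $U$, then $r\gamma$
contracts in $Z$. Hence $\gamma$ contracts in $O$, and therefore in
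$O-Z=V$.
\end{proof}

\section{Examples in Euclidean space}\label{sec:examples}

Let $B$ be the closed unit ball in $\R^n$, and give $S=\partial B$ its
standard PL structure. In this section $n\ge5$. That assumption is
used only in the proof of Lemma~\ref{lem:CC}.

\subsection{The Case--Chamberlin continuum}

\begin{lemma}\label{lem:CC}
There are compact connected codimension-zero PL submanifolds
$T_0,T_1,\dots$ of $S$, with $T_{i+1}\subset\Int T_i$, such that the
following hold for $X=\bigcap_iT_i$ and a base point $p\in X$.
\begin{enumerate}[(a)]
\item The group $F=\pi_1(T_0)$ is free, and the image of $\pi_1(T_i)$ in
$F$ lies in $F^{(i)}$.
\item Each $\partial T_i$ contains a loop $\gamma_i$ that is essential
in $T_0$.
\item The open set $W=S-X$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $T_i$ will be a regular neighborhood of a PL figure eight $R_i$
with wedge point $p$ and loops $a_i,b_i$. Choose $R_0$ and $T_0$
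arbitrarily. Given $T_i$, general position provides a figure eight
$R_{i+1}\subset\Int T_i$ whose loops represent
\[
 [a_i,b_i]\qquad\text{and}\qquad[a_i^2,b_i^2]
\]
in $\pi_1(T_i,p)$. Take $T_{i+1}$ inside $\Int T_i$. The two displayed
words do not commute, as one sees by comparing their two products. So
$\pi_1(T_{i+1})\to\pi_1(T_i)$ is injective, and its image lies in the
commutator subgroup. This gives (a), and shows that $a_i$ is essential
in $T_0$. To obtain $\gamma_i$, push $a_i$ off $R_i$ by general
position, and then out to $\partial T_i$ along
$T_i-R_i\cong\partial T_i\times[0,1)$.

Each inclusion $T_{i+1}\hookrightarrow T_i$ is zero on reduced
cohomology. Hence $X$ has the \v Cech cohomology of a point, and $W$ is
acyclic by Alexander duality. Also, $W$ is the increasing union of the
open sets $S-T_i\simeq S-R_i$. These are simply connected by general
position, because $2+1<\dim S$. Now (c) follows from the theorems of
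Hurewicz and Whitehead.
\end{proof}

\subsection{The manifold and its compactification}

Put $C=S-\Int T_0$, a compact codimension-zero submanifold of both $S$
and $W$. Form
\[
 Q=B\cup_C\bigl(W\times[0,\infty)\bigr)
\]
from the disjoint union by identifying $c\in B$ with $(c,0)$, for
$c\in C$ only. Then $Q$ is an $n$-manifold with boundary
\[
 \partial Q=T_0\cup_{\partial T_0}\bigl((T_0-X)\times\{0\}\bigr).
\]
Let $\overline M=Q\cup\{\infty\}$ be the one-point compactification of
$Q$, and set
\[
 M=Q-\partial Q,\qquad Z=\partial Q\cup\{\infty\}.
\]
Thus $\overline M=M\sqcup Z$, and $Z$ is the double of $T_0$ with one of
the two copies of $X$ collapsed to the point $\infty$.

The map $Q\to\R^n$ that is the identity on $B$ and sends $(w,t)$ to
$(1+t)w$ is injective on $M$. By invariance of domain, it identifies
$M$ with the open set \eqref{eq:M}.

\begin{proposition}\label{prop:compactification}
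The space $\overline M$ is an $n$-dimensional compact ANR in which $Z$
is a $\Z$-set. The manifold $M$ is connected and one-ended.
\end{proposition}

\begin{proof}
The space $\overline M$ is compact and metrizable. It is the union of a
point and countably many $n$-cells, so it has dimension $n$.

Choose a proper map $f:W\to[0,\infty)$ that vanishes on $C$. Define
$\rho:\overline M\to[0,\infty]$ by
\[
 \rho|_B=0,\qquad \rho(w,t)=t+f(w),\qquad \rho(\infty)=\infty.
\]
This map is continuous, and the sets $E_\tau=\rho^{-1}[\tau,\infty]$,
$1\le\tau<\infty$, form a neighborhood basis at $\infty$. Let $h_s$,
$0\le s\le1$, be a contraction of $W$, with $h_0=\id$ and
$h_1(W)=\{w_0\}$. On $W\times[0,\infty)$, first move upward and then
contract:
\[
 D_s(w,t)=
 \begin{cases}
  \bigl(w,\ t+sf(w)\bigr),&0\le s\le1,\\
  \bigl(h_{s-1}(w),\ t+f(w)\bigr),&1\le s\le2.
 \end{cases}
\]
Then $D_0=\id$, $D_2(q)=(w_0,\rho(q))$, and $\rho(D_s(q))\ge\rho(q)$.
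For $1\le\tau<\infty$ define $g_\tau:\overline M\to Q$ by
\[
 g_\tau(q)=
 \begin{cases}
  q,&\rho(q)\le\tau,\\
  D_{\rho(q)-\tau}(q),&\tau\le\rho(q)\le\tau+2,\\
  (w_0,\tau+2),&\tau+2\le\rho(q)\le\infty.
 \end{cases}
\]
The formulas agree on overlaps, so $g_\tau(q)$ is continuous in
$(q,\tau)$. The map $g_\tau$ is the identity outside $E_\tau$ and sends
$E_\tau$ into itself. Hence $g_\tau\to\id$ uniformly as
$\tau\to\infty$. Lemma~\ref{lem:Zset}, with time parameter $1/\tau$,
shows that $\overline M$ is an ANR and that $\{\infty\}$ is a $\Z$-set.

For an open set $O\subseteq\overline M$, consider
\[
 O-Z\hookrightarrow O-\{\infty\}\hookrightarrow O.
\]
We have just shown that the second map is a homotopy equivalence. So
is the first, being the inclusion of the interior of a manifold. Thus
$Z$ is a $\Z$-set.

Finally, $Z$ is connected and $\overline M$ is connected and locally
connected. So $Z$ has arbitrarily small connected open neighborhoods
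$O$. The sets $O-Z\simeq O$ are connected, and so is
$M\simeq\overline M$.
\end{proof}

\subsection{Loops near infinity}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge5$]
By Propositions~\ref{prop:obstruction} and~\ref{prop:compactification},
it remains to show that no neighborhood of infinity $U$ in $M$ satisfies
$(*)$. Given $U$, choose an open neighborhood $O_0$ of $Z$ in
$\overline M$ with $O_0-Z\subseteq U$.

A compact subset of $W$ misses $T_i$ for large $i$, so the loops
$\gamma_i\times\{0\}$ in $Z$ converge to the point $\infty$. Since
$\overline M$ is locally contractible, we can fix $i$ such that
$\gamma_i\times\{0\}$ contracts in $O_0$. By Lemma~\ref{lem:CC}(b),
$\gamma_i$ represents a nontrivial conjugacy class in the free group
$F$. Fix $m$ such that this class is nontrivial in $F/F^{(m)}$.

By Lemma~\ref{lem:CC}(a) and van Kampen's theorem, the quotient map
$F\to F/F^{(m)}$ factors through $\pi_1(T_0/T_m)$. Define
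\[
 \kappa:Z\longrightarrow T_0/T_m
\]
by folding the two halves of $\partial Q$ onto $T_0$, collapsing $T_m$
to a point, and sending $\infty$ to that point. This map is continuous,
since $X\subset\Int T_m$ makes it constant near $\infty$. Its target is
a finite CW complex, so $\kappa$ extends over an open neighborhood
$O\subseteq O_0$ of $Z$. Put $V=O-Z$.

Let $V'\subseteq V$ be any neighborhood of infinity. For small
$\varepsilon>0$, the loop $\gamma=\gamma_i\times\{\varepsilon\}$ lies in
$V'$, and $\gamma_i\times[0,\varepsilon]$ is a homotopy in $O$ between
$\gamma$ and $\gamma_i\times\{0\}$. Hence $\gamma$ contracts in $O_0$,
and therefore in $O_0-Z\subseteq U$. On the other hand, the
homomorphism
\[
 \pi_1(V)\xrightarrow{\ \kappa_*\ }\pi_1(T_0/T_m)
 \longrightarrow F/F^{(m)}
\]
kills $\pi_1(V)^{(m)}$ and sends $\gamma$ into the nontrivial conjugacy
class of $\gamma_i$. So $\gamma$ is not solvably trivial in $V$, and
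$(*)$ fails.
\end{proof}

\section{Dimension four}\label{sec:four}

When $S=S^3$, general position no longer makes $W$ simply connected, so
we choose the embeddings explicitly.

\begin{lemma}\label{lem:pattern}
There are a PL handlebody $T\subset\R^3$ of genus two and a PL
homeomorphism $\psi$ of $\R^3$, with $T'=\psi(T)\subset\Int T$, such that
\begin{enumerate}[(1)]
\item $\pi_1(T')\to\pi_1(T)$ is injective, with image in the commutator
subgroup; and
\item every loop in $\R^3-T$ contracts in $\R^3-T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\R^3=\mathbb C\times\R$. Fix distinct points $x_1,x_2$ with
positive imaginary parts, and a basis $a,b$ of
$\pi_1(\mathbb C-\{x_1,x_2\},0)$. Choose a PL map
$u:\R\to\mathbb C-\{x_1,x_2\}$, equal to $0$ when $t=0$ or $|t|\ge1$,
whose restrictions to $[-1,0]$ and $[0,1]$ represent $[a,b]$ and
$[a^2,b^2]$. Take $L>\max_j|x_j|+\max|u|$. Define a planar theta graph
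and a PL homeomorphism of $\R^3$ by
\[
 \Theta=\bigl([0,L]\times\{-1,0,1\}\bigr)\cup
        \bigl(\{0,L\}\times[-1,1]\bigr),
 \qquad
 \sigma(z,t)=(z+u(t),t).
\]

The path $L+u$ stays in a disk that misses $x_1$ and $x_2$. So the
projection of $\sigma(\Theta)$ to $\mathbb C$ misses these points, and
the two rectangles of $\Theta$ give the classes $[a,b]$ and $[a^2,b^2]$.
Let $P$ be a large square with small open squares about $x_1$ and $x_2$
removed, such that $\Int P$ contains this projection. Put
$T=P\times[-2,2]$, and let $T'\subset\Int T$ be a regular neighborhood
of $\sigma(\Theta)$. Then (1) holds. Both $T$ and $\sigma^{-1}(T')$
are regular neighborhoods of planar theta graphs, so some PL
homeomorphism $\psi$ of $\R^3$ carries $T$ onto $T'$.

The set $\R^3-T$ is the exterior of a box together with two tunnels.
Its fundamental group is normally generated by loops $c_1,c_2$, where
$c_j$ is the boundary of the rectangle
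$[x_j,x_j+\ell\sqrt{-1}\,]\times[-3,3]$ and $\ell>L$ is large. Since
$\R^3-T'\hookrightarrow\R^3-\sigma(\Theta)$ is a homotopy equivalence,
(2) will follow if $\sigma^{-1}(c_j)$ contracts in $\R^3-\Theta$.

That loop lies in the half-space $\operatorname{Im}z>0$, except
possibly for the arc
\[
 t\longmapsto(x_j-u(t),t),\qquad -1\le t\le1.
\]
On each of $[-1,0]$ and $[0,1]$, the map $x_j-u$ is a loop at $x_j$ in
the punctured disk $0<|z|<L$. It has winding number zero, because $u$
represents a commutator there. Contract both loops in the punctured
disk, relative to their endpoints and keeping $t$ fixed. This homotopy
misses the vertical edges of $\Theta$. It misses the horizontal edges
too, since at heights $-1,0,1$ it stays at the nonreal point $x_j$. The
resulting loop lies in the half-space $\operatorname{Im}z>0$, which is
contractible and disjoint from $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=4$]
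Regard $\R^3$ as the complement of a point in $S$, and put
$T_i=\psi^i(T)$. We check the conclusions of Lemma~\ref{lem:CC}.
Property (1) gives (a) and the acyclicity of $W$, as before. It also
gives (b), because $\pi_1(\partial T_i)\to\pi_1(T_i)$ is onto. By (2),
every loop in $S-T_i$ contracts in $S-T_{i+1}$. So $W$ is simply
connected, and (c) holds. The rest of Section~\ref{sec:examples}
applies without change.
\end{proof}

\end{document}
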